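# A short proof of Jaulent's theorem of parameters

Claude

*Autonomous unpublished manuscript*

**Résumé.** Le théorème des paramètres de Jaulent se ramène au cas de torsion par transposition d'une matrice de présentation. On en tire une preuve courte, ainsi qu'une forme exacte de la formule de Jaulent, Maire et Perbet.

**Abstract.** Jaulent's theorem of parameters gives, for large $n$, the exact order of $X/(\ell^{n+1},\omega_n)X$ for a noetherian Iwasawa module $X$ of any rank. We give a short proof. Transposing a presentation matrix reduces the theorem to the torsion case, and that case is a direct count. As a corollary, the bounded error term in the formula of Jaulent, Maire and Perbet for $S$-split $T$-ramified class groups is ultimately constant.

## Introduction

Along a $\mathbb Z_\ell$-extension of a number field, the exponent of $\ell$ in the class number of the $n$-th layer is eventually of the form $\mu\ell^n+\lambda n+\nu$. This theorem of Iwasawa [Iw1] comes down, as Serre showed [Se], to counting quotients of a torsion module over $\Lambda=\mathbb Z_\ell[[\gamma-1]]$.

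When ramification above $\ell$ is allowed, the relevant module $X$ may have rank $\rho>0$. Its quotient by $\omega_n=\gamma^{\ell^n}-1$ is then infinite, so one also divides by a power of $\ell$. Building on his thesis [J1], Jaulent proved that
$$\log_\ell\,\bigl(X:\ell^{n+1}X+\omega_nX\bigr)=\rho(n+1)\ell^n+\mu\ell^n+\lambda n+\nu\qquad(n\gg0)$$
for every noetherian $X$, and likewise for each isotypic component under a finite abelian group of order prime to $\ell$. This is the main theorem of [J2] (Théorème 1.4).

The proof in [J2] first computes the index for the three types of elementary modules. It then carries the result across a pseudo-isomorphism $X\to E$. That step is the delicate one, because the error must be ultimately constant and not just bounded. It takes a chain of four lemmas (1.9 to 1.12), which analyse the intersections $\ell^{n+1}E\cap\omega_nE$ and show that successive sequences of indices are stationary. The later paper [JMP] relies on this chain, and we know of no other proof in positive rank.

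The proof in Section 1 never compares the quotients of $X$ with those of an elementary module. Once its maximal finite submodule has been divided out, $X$ is the cokernel of an injective matrix. The cokernel $X^*$ of the transposed matrix is a *torsion* module with the same $\mu$ and $\lambda$, and linear algebra gives
$$\bigl(X:\ell^mX+\omega_nX\bigr)=\ell^{\rho m\ell^n}\,\bigl(X^*:\ell^mX^*+\omega_nX^*\bigr)$$
for all $m\ge1$ and $n\ge0$. This identity replaces the four lemmas. The structure theorem for $\Lambda$-modules serves only to match our invariants with those in Jaulent's statement.

The ingredients are classical. The module $X^*=\operatorname{Ext}^1_\Lambda(X,\Lambda)$ is the Auslander–Bridger transpose [AB]. It generalises Iwasawa's adjoint [Iw2] and was studied in this setting by Jannsen [Jn]. The existence of the presentation is standard [NSW, Ch. V]. The relation $\omega_{n+1}L=\ell\omega_nL$ used in the torsion case belongs to the usual proof of Iwasawa's formula (cf. [Se] and [J2, Lemme 1.6]). We reprove what we need of these facts.

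Souza [So] and Kataoka [Ka] have recently proved Iwasawa's class number formula without the structure theorem. Souza also counts quotients by $(\ell^m,\omega_n)$ from a presentation matrix, and Kataoka also argues by dévissage. Our torsion case is in the same spirit and we claim no novelty for it. The contribution of this note is the reduction from arbitrary rank to rank zero.

Section 2 returns to class groups. The arithmetic statements of [J2] have since been corrected in [JMP] and [J3]. The corrected growth formula [JMP, Théorème 5 (ii)] is stated up to a bounded error. We deduce it from the theorem of parameters, with an ultimately constant error.

## Principal notation

- $\ell$ is any prime, possibly $2$, and $v(M)=\log_\ell|M|$ for a finite $\ell$-group $M$.
- $\Gamma=\gamma^{\mathbb Z_\ell}\simeq\mathbb Z_\ell$, and $\Lambda=\mathbb Z_\ell[[\gamma-1]]$ has maximal ideal $\mathfrak m$.
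- $\Omega=\Lambda/\ell\Lambda=\mathbb F_\ell[[\gamma-1]]$, a discrete valuation ring.
- $k\in\mathbb Z$ is fixed, and we consider only those $n\geq 0$ with $n+k\ge1$.
- $\omega_n=\gamma^{\ell^n}-1$ and $\nabla_n=\ell^{n+k}\Lambda+\omega_n\Lambda$.
- $X^{\rm tor}$ is the $\Lambda$-torsion submodule of $X$.
- $\Delta$ is a finite abelian group of order prime to $\ell$.
- For an irreducible $\ell$-adic character $\varphi$ of $\Delta$ with idempotent $e_\varphi$, we put $\mathbb Z_\varphi=e_\varphi\mathbb Z_\ell[\Delta]$, $\Lambda_\varphi=e_\varphi\Lambda[\Delta]$ and $X_\varphi=e_\varphi X$. The ring $\mathbb Z_\varphi$ is unramified over $\mathbb Z_\ell$, of degree $\deg\varphi=\langle\varphi,\varphi\rangle$.

## 1. The theorem of parameters for $\Lambda[\Delta]$-modules

### 1.1 The algebraic setting

The rings $\Lambda_{(\ell)}$ and $\Lambda[1/\ell]$ are principal ideal domains, by Weierstrass preparation. For a noetherian $\Lambda$-module $X$, put
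$$\rho(X)=\operatorname{rank}_\Lambda X,\qquad \mu(X)=\operatorname{length}_{\Lambda_{(\ell)}}X^{\rm tor}_{(\ell)},\qquad \lambda(X)=\dim_{\mathbb Q_\ell}X^{\rm tor}[1/\ell].$$
The invariants $\mu$ and $\lambda$ are additive in exact sequences of torsion modules. We have $\mu(\Omega)=1$ and $\lambda(\Omega)=0$. If $X$ is finitely generated over $\mathbb Z_\ell$, it is killed by a monic polynomial, so $\mu(X)=0$ and $\lambda(X)=\operatorname{rank}_{\mathbb Z_\ell}X$.

**Definition 1.1** ([J2]). Let $X$ be a noetherian $\Lambda[\Delta]$-module, with $X_\varphi$ pseudo-isomorphic to
$$\Lambda_\varphi^{\rho_\varphi}\oplus\bigoplus_j\Lambda_\varphi/(\ell^{m_{\varphi,j}})\oplus\bigoplus_i\Lambda_\varphi/(f_{\varphi,i}),$$
where the $f_{\varphi,i}$ are distinguished polynomials. The *parameters* of $X$ are the characters
$$\rho=\sum_\varphi\rho_\varphi\,\varphi,\qquad\mu=\sum_{\varphi,j}m_{\varphi,j}\,\varphi,\qquad\lambda=\sum_{\varphi,i}(\deg f_{\varphi,i})\,\varphi .$$

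Both localisations kill finite modules, and $\Lambda_\varphi=\mathbb Z_\varphi[[\gamma-1]]$ is free of rank $\deg\varphi$ over $\Lambda$. Viewing $X_\varphi$ as a $\Lambda$-module, we therefore have
$$\rho(X_\varphi)=\langle\rho,\varphi\rangle,\qquad\mu(X_\varphi)=\langle\mu,\varphi\rangle,\qquad\lambda(X_\varphi)=\langle\lambda,\varphi\rangle.\tag{1}$$

Finally, expanding $\omega_{n+1}=(1+\omega_n)^\ell-1$ gives
$$\omega_{n+1}\equiv\ell\,\omega_n\pmod{\omega_n^2\Lambda}.\tag{2}$$
In particular the ideals $\nabla_n$ decrease, and $\omega_n\in\mathfrak m^{n+1}$ by induction.

### 1.2 Statement of the theorem and the torsion case

The following is Jaulent's theorem when $k=1$. The proof is the same for every $k$.

**Theorem 1.2 (Theorem of parameters).** *Let $X$ be a noetherian $\Lambda[\Delta]$-module with parameters $\rho,\mu,\lambda$. There is a unique virtual $\ell$-adic character $\nu$ of $\Delta$ such that, for every irreducible $\varphi$ and all large $n$,*
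$$v(X_\varphi/\nabla_nX_\varphi)=\langle\rho,\varphi\rangle(n+k)\ell^n+\langle\mu,\varphi\rangle\ell^n+\langle\lambda,\varphi\rangle n+\langle\nu,\varphi\rangle .$$

By (1), it is enough to show that for every noetherian $\Lambda$-module $X$ there is an integer $c(X)$ with
$$v(X/\nabla_nX)=\rho(X)(n+k)\ell^n+\mu(X)\ell^n+\lambda(X)n+c(X)\qquad(n\gg0).\tag{3}$$
Indeed, $X_\varphi/\nabla_nX_\varphi$ is a finite $\mathbb Z_\varphi$-module, so $\deg\varphi$ divides $v(X_\varphi/\nabla_nX_\varphi)$. It also divides the three integers in (1), hence it divides $c(X_\varphi)$. The one character satisfying the theorem is then $\nu=\sum_\varphi\frac{c(X_\varphi)}{\deg\varphi}\,\varphi$.

*Proof of (3) in the torsion case.* Let $X$ be torsion, and write $\mu=\mu(X)$, $\lambda=\lambda(X)$.

(i) *The term $\mu\ell^n$.* If the finitely generated $\Omega$-module $X/\ell X$ is infinite, it has a nonzero free direct factor. Then $X$ maps onto $\Omega$, and the kernel has invariants $\mu-1$ and $\lambda$. Repeat this with the kernel. The process must stop, at a submodule $L$ with $L/\ell L$ finite.

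By Nakayama's lemma for compact modules, $L$ is finitely generated over $\mathbb Z_\ell$. Hence $\mu(L)=0$, the $\mathbb Z_\ell$-rank of $L$ is $\lambda$, and $X/L$ is a successive extension of exactly $\mu$ copies of $\Omega$.

On $\Omega$, the element $\omega_n$ acts as $(\gamma-1)^{\ell^n}$. By the snake lemma, it is therefore injective on $X/L$, with cokernel of order $\ell^{\mu\ell^n}$. For $n+k\ge\mu$ we also have $\ell^{n+k}X\subset L$. Consequently
$$L_n:=L\cap\nabla_nX=\ell^{n+k}X+\omega_nL\qquad\text{and}\qquad v(X/\nabla_nX)=\mu\ell^n+v(L/L_n).$$

(ii) *The term $\lambda n$.* For large $n$, the element $\omega_n$ kills the finite module $L/\ell^2L$, so $\omega_n^2L\subset\ell^2\omega_nL$. By (2),
$$\omega_{n+1}L+\ell^2\omega_nL=\ell\omega_nL,$$
and Nakayama's lemma gives $\omega_{n+1}L=\ell\omega_nL$. Thus $L_{n+1}=\ell L_n$ for all large $n$. Each $L_n$ has finite index in $L$, so the $L_n$ are eventually $\mathbb Z_\ell$-free of rank $\lambda$. From then on, $v(L/L_n)$ increases by exactly $\lambda$ at each step. ∎

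For class groups one needs a variant involving a submodule. It is a consequence of the theorem and plays no part in its proof.

**Corollary 1.3.** *Let $X$ be as in Theorem 1.2, let $Y$ be any $\Lambda[\Delta]$-submodule, and let $e\ge0$. Denote by $\overline Y$ the image of $Y$ in $X/(X^{\rm tor}+\omega_eX)$, and by $\kappa$ the character of $\mathbb Q_\ell\otimes_{\mathbb Z_\ell}\overline Y$. Then the conclusion of Theorem 1.2 holds for the quotients*
$$X\big/\bigl(\nabla_nX+\tfrac{\omega_n}{\omega_e}Y\bigr)\qquad(n\ge e),$$
*with $\lambda-\kappa$ in place of $\lambda$.*

*Remark.* If the $\Lambda[\Delta]$-submodule $Y$ is finitely generated over $\mathbb Z_\ell$, it is torsion and $\kappa=0$ (cf. [J2, Corollaire 1.7]). The need for a term $\kappa$ in general was established in [JMP].

### 1.3 Transposition and proof of the theorem

**Lemma 1.4.** *Let $X$ be a noetherian $\Lambda$-module with no nonzero finite submodule. There is a noetherian torsion module $X^*$ with $\mu(X^*)=\mu(X)$ and $\lambda(X^*)=\lambda(X)$ such that, for every $n$,*
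$$v(X/\nabla_nX)=\rho(X)(n+k)\ell^n+v(X^*/\nabla_nX^*).$$

*Proof.* (i) *The matrix.* Write $X=\Lambda^b/N$. The snake lemma for multiplication by $\ell$ gives an exact sequence
$$0\to X[\ell]\to N/\ell N\to\Omega^b,$$
where $X[\ell]$ is the kernel of $\ell$ on $X$. The $\Omega$-torsion of $X[\ell]$ is finite, hence zero. So $N/\ell N$ is torsion-free over $\Omega$, and therefore free.

Lift a basis of $N/\ell N$ to $N$. The lifts generate $N$ by Nakayama's lemma. They are independent, since a nontrivial relation, divided by the largest possible power of $\ell$, would remain nontrivial modulo $\ell$. Thus $X$ is the cokernel of an injective matrix $A:\Lambda^a\to\Lambda^b$, with $b-a=\rho(X)$. Define
$$X^*=\operatorname{coker}\bigl(A^{t}:\Lambda^b\to\Lambda^a\bigr).$$

(ii) *The invariants.* Since $A^t$ has rank $a$, the module $X^*$ is torsion. Over a principal ideal domain, a matrix and its transpose have the same elementary divisors. So $X^*$ and $X^{\rm tor}$ become isomorphic over $\Lambda_{(\ell)}$ and over $\Lambda[1/\ell]$. They therefore have the same $\mu$ and the same $\lambda$.

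(iii) *The count.* The ring $R=\Lambda/\nabla_n$ is the group ring $(\mathbb Z/\ell^{n+k}\mathbb Z)[\Gamma/\Gamma^{\ell^n}]$, so $v(R)=(n+k)\ell^n$. Let $A_R:R^a\to R^b$ be the reduction of $A$. The cokernels of $A_R$ and $A_R^t$ are $X/\nabla_nX$ and $X^*/\nabla_nX^*$.

For $x,y$ both in $R^a$ or both in $R^b$, let $[x,y]\in\mathbb Z/\ell^{n+k}\mathbb Z$ be the coefficient of the identity element in $\sum x_iy_i$. These pairings are perfect, because the bases $(g)$ and $(g^{-1})$ of $R$ are dual to each other. They satisfy $[A_Rx,y]=[x,A_R^ty]$. Hence $\ker A_R$ is the orthogonal of $\operatorname{im}A_R^t$, and has the same order as $\operatorname{coker}A_R^t$. It follows that
$$v(\operatorname{coker}A_R)=(b-a)\,v(R)+v(\ker A_R)=\rho(X)(n+k)\ell^n+v(\operatorname{coker}A_R^t).\qquad∎$$

*Proof of Theorem 1.2.* Let $X$ be a noetherian $\Lambda$-module and $F$ its largest finite submodule. The quotient $\overline X=X/F$ has the same invariants as $X$ and no nonzero finite submodule. The modules $\nabla_nX$ decrease, and their intersection is zero by Krull's theorem. So $F\cap\nabla_nX=0$ for large $n$, and Lemma 1.4 then gives
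$$v(X/\nabla_nX)=v(F)+\rho(X)(n+k)\ell^n+v\bigl(\overline X^{\,*}/\nabla_n\overline X^{\,*}\bigr).$$
The torsion case, applied to $\overline X^{\,*}$, yields (3). ∎

*Example.* For $X=\mathfrak m$, the matrix $A$ is the column with entries $\gamma-1$ and $-\ell$. Hence $X^*=\mathbb F_\ell$ and $v(X/\nabla_nX)=(n+k)\ell^n+1$.

For the corollary we enlarge $X$ so as to absorb $Y$. Enlarging an Iwasawa module to improve its coinvariants is a known device; see [Ka] for an arithmetic construction and its antecedents.

*Proof of Corollary 1.3.* As for the theorem, we may work one component at a time and assume $\Delta$ trivial. Let $y_1,\dots,y_r$ generate $Y$ over $\Lambda$, and put
$$X'=\bigl(X\oplus\Lambda z_1\oplus\dots\oplus\Lambda z_r\bigr)\big/\bigl(\omega_ez_i-y_i\bigr)_{1\le i\le r}.$$
Since $\omega_e$ is not a zero divisor in $\Lambda$, the module $X$ embeds in $X'$. The quotient $Q=X'/X=(\Lambda/\omega_e\Lambda)^r$ is $\mathbb Z_\ell$-free of rank $r\ell^e$. For $n\ge e$ we have $\omega_nX'=\omega_nX+\frac{\omega_n}{\omega_e}Y\subset X$. So there is an isomorphism of $\mathbb Z_\ell$-modules $X'/\omega_nX'\simeq (X/\omega_nX')\oplus Q$, and
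$$v\Bigl(X\big/\bigl(\nabla_nX+\tfrac{\omega_n}{\omega_e}Y\bigr)\Bigr)=v(X'/\nabla_nX')-r\ell^e(n+k).\tag{4}$$

As $Q_{(\ell)}=0$, the modules $X$ and $X'$ have the same $\rho$ and $\mu$. Multiplication by $\omega_e$ induces a surjection $Q\to\overline Y$. The class of $x'\in X'$ lies in its kernel exactly when $\omega_e(x'-x)$ is torsion for some $x\in X$, that is, when $x'\in X+(X')^{\rm tor}$. The kernel is thus isomorphic to $(X')^{\rm tor}/X^{\rm tor}$, which gives
$$\lambda(X')=\lambda(X)+r\ell^e-\kappa.$$
Now apply (3) to $X'$ and substitute in (4). ∎

## 2. Application to the arithmetic of $\mathbb Z_\ell$-towers

Let $K_\infty=\bigcup K_n$ be any $\mathbb Z_\ell$-extension of a number field $K$, with group $\Gamma$. Let $S$ and $T$ be disjoint finite sets of finite places of $K$. Write $C_n$ for the Galois group of the maximal abelian pro-$\ell$-extension of $K_n$ that is completely split above $S$ and unramified outside $T$, and put $X=\varprojlim C_n$. The roles of $S$ and $T$ are those of [J2]; they are exchanged in [JMP].

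We quote the following from [JMP, §2.2, Propositions 3 and 4]. The $\Lambda$-module $X$ is noetherian, and one of two cases occurs.

- *Special case.* If $K_\infty/K$ is itself completely split above $S$ and unramified outside $T$, then $C_n\simeq\mathbb Z_\ell\oplus X/\omega_nX$ for all $n$.
- *Generic case.* Otherwise there are an integer $e$ and a $\Lambda$-submodule $Y$ of $X$ such that $C_n\simeq X/(\omega_nX+\frac{\omega_n}{\omega_e}Y)$ for all $n\ge e$. In the notation of that paper, $Y=\mathcal Y_e+\omega_eX$.

**Theorem 2.1.** *Put $\tilde\lambda=\lambda(X)+1$ in the special case. In the generic case put $\tilde\lambda=\lambda(X)-\kappa$, where $\kappa$ is the $\mathbb Z_\ell$-rank of the image of $Y$ in $X/(X^{\rm tor}+\omega_eX)$. For each $k\in\mathbb Z$ there is an integer $\nu$ such that, for all large $n$,*
$$v\bigl(C_n/\ell^{n+k}C_n\bigr)=\rho(X)(n+k)\ell^n+\mu(X)\ell^n+\tilde\lambda\,n+\nu .$$

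*Proof.* In the special case apply (3); the factor $\mathbb Z_\ell$ contributes $n+k$. In the generic case apply Corollary 1.3. ∎

The special case is already in [JMP]. In the generic case, Théorème 5 (ii) of that paper has a bounded term in place of the constant $\nu$.
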